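\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcounter{alph}
\newtheorem{theo}[alph]{Theorem}
\renewcommand{\thetheo}{\Alph{alph}}
\crefname{theo}{Theorem}{Theorems}

\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\chr}{chr}
\DeclareMathOperator{\Sym}{Sym}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\vf{\varphi}

\begin{document}

\title[Multiplicity in genus three]{Maximal multiplicity of the second Schr\"odinger eigenvalue in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Riemannian surface of Euler characteristic $-4$ carries a Schr\"odinger operator whose second eigenvalue has multiplicity nine. This determines the maximal multiplicity for the first two surfaces where it was unknown, and it shows that Colin de Verdi\`ere's conjectured value, eight, is wrong for both.
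\end{abstract}

\maketitle

\section{Introduction}

Eigenvalue multiplicities on surfaces are constrained by topology, and the search for the optimal constraints links spectral theory with graph theory.
Let $S$ be a closed connected surface.
A Riemannian metric and a smooth real function $V$ on $S$ define a \emph{Schr\"odinger operator} $\Delta+V$, where $\Delta\ge0$, with eigenvalues
\begin{align*}
    \lambda_0<\lambda_1\le\lambda_2\le\dots
\end{align*}
We write $m(S)$ for the largest multiplicity of the second eigenvalue $\lambda_1$ over all metrics and all potentials on $S$.

Cheng \cite{Ch}, Besson \cite{Be}, Colin de Verdi\`ere \cite{CV3}, and Nadirashvili \cite{Na} found that $m(S)$ equals $3,5,6,5$ for the sphere, the projective plane, the torus, and the Klein bottle, respectively.
For the other surfaces, S\'evennec \cite{Se} combined the topology of nodal domains with the Borsuk--Ulam theorem to prove the following.

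\begin{theo}\label{sev}
If $\chi(S)<0$, then $m(S)\le5-\chi(S)$.
\end{theo}

Let $\chr(S)$ be the largest $n$ such that the complete graph $K_n$ embeds into $S$.
Except for the Klein bottle, $\chr(S)$ is the integer part of $(7+\sqrt{49-24\chi(S)})/2$; see \cite{RY}.
Colin de Verdi\`ere proved that $m(S)\ge\chr(S)-1$ \cite[Th\'eor\`eme 1.5]{CV3} and conjectured that
\begin{align}\label{conj}
    m(S)=\chr(S)-1;
\end{align}
see \cite{CV2,CV3} and the account in \cite{BH}.
The results above confirm \eqref{conj} whenever $\chi(S)\ge-3$.
Fortier Bourque, Gruda-Mediavilla, Petri, and Pineault \cite{FGPP} found counterexamples of genus $10$, $17$, and $37$.

The first undecided case is $\chi(S)=-4$.
It comprises the orientable surface of genus three and the non-orientable surface with six crosscaps.
For both, $\chr(S)=9$, so that the known bounds are
\begin{align*}
    8\le m(S)\le9,
\end{align*}
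and \eqref{conj} predicts the smaller value.
In agreement with this prediction, Fortier Bourque and Petri \cite{FP} showed that the largest multiplicity of $\lambda_1$ for the Laplacian of a hyperbolic surface of genus three is eight, attained by the Klein quartic.
We prove that $m(S)$ takes the larger value.

\begin{theo}\label{main}
Suppose that $\chi(S)=-4$.
For every Riemannian metric on $S$, there is a smooth potential $V$ such that the eigenvalues of $\Delta+V$ satisfy
\begin{align*}
    \lambda_0<\lambda_1=\dots=\lambda_9<\lambda_{10}.
\end{align*}
In particular, $m(S)=9$.
\end{theo}

Thus the bound in \cref{sev} is attained for $\chi(S)=-4$, and these two surfaces are the simplest ones on which \eqref{conj} fails.
The potential is essential in our proof.
We do not decide whether multiplicity nine also occurs with $V=0$.

The problem has a discrete version in terms of the Colin de Verdi\`ere number $\mu(G)$ of a graph $G$, whose definition we recall in \cref{substab}.
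One has $\mu(K_n)=n-1$, and $\mu(G)\le m(S)$ if $G$ embeds into $S$ \cite{CV4}.
Hence, for $\chi(S)\ge-3$, a complete graph maximizes $\mu$ among the graphs in $S$.
This pattern ends at $\chi(S)=-4$.

\begin{theo}\label{graph}
If $\chi(S)=-4$, then the maximum of $\mu(G)$ over all connected graphs $G$ in $S$ is nine.
It is attained by an explicit graph with $25$ vertices if $S$ is orientable, and with $26$ vertices otherwise.
\end{theo}

Our passage from graphs to surfaces has a parallel in the work of Ballmann, Mondal, and Polymerakis \cite{BMP} on the pseudo-Laplacians of Lax--Phillips \cite{LP} and Colin de Verdi\`ere \cite{CV1}.
They require the constant terms of functions to vanish in several cusps at once, describe the eigenfunctions by a finite linear system in the constant terms, and count small eigenvalues by the method of Otal--Rosas \cite{OR}, which descends from S\'evennec's.
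We show that S\'evennec's topological count is attained.
We arrange that a pseudo-Laplacian, with one constant term for each vertex of a graph, is positive.
The low spectrum is then decided by a finite matrix acting on the constant terms, and we can prescribe this matrix approximately.

The main point is to find the matrix.
The complete bipartite graph with sides $A$ and $B$ has a second eigenspace of dimension $|A|+|B|-2$.
It consists of the vectors whose sum over the neighbors of each vertex vanishes, a discrete form of cuspidality.
This multiplicity is large compared with the genus, but it is in general unstable and does not pass to the surface.
We stabilize it by placing weakly coupled vertices into the faces of an embedding, which leaves the genus unchanged.

\subsection{Structure of the article}
\cref{secpre} contains two facts on quadratic forms.
In \cref{secbip}, we give a criterion for the stabilization of complete bipartite graphs.
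\cref{secpse} passes from graphs to surfaces by means of pseudo-Laplacians.
This passage is due to Colin de Verdi\`ere \cite{CV3,CV4}; we prove it in a form which keeps the metric fixed.
In \cref{secemb}, we verify the criterion for two embeddings, and in \cref{secpro} we deduce \cref{main,graph}.

\section{Preliminaries}\label{secpre}

We identify symmetric matrices with their quadratic forms.
The \emph{index} of a form is the largest dimension of a subspace on which it is negative definite.
Its \emph{nullity} is the dimension of the kernel of the associated bilinear form.

\subsection{Reduction to finite dimensions}\label{subred}
Let $q$ be a bounded quadratic form on a real Hilbert space $\mathcal H$, and let $\pi\colon\mathcal H\to\R^n$ be linear, continuous, and surjective.
Suppose that $q$ is coercive on $\mathcal H_0=\ker\pi$.
For each $\xi\in\R^n$, the form $q$ then has a unique minimizer $e_\xi$ on $\pi^{-1}(\xi)$.
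It is characterized by being $q$-orthogonal to $\mathcal H_0$ and therefore depends linearly on $\xi$.
We call
\begin{align}\label{red}
    \bar q(\xi)=q(e_\xi)=\min\{q(u)\mid\pi(u)=\xi\}
\end{align}
the \emph{reduced form}.
Since $\mathcal H$ is the $q$-orthogonal direct sum of $\mathcal H_0$ and the space of the $e_\xi$, the forms $q$ and $\bar q$ have the same index and the same nullity.
If $q$ varies continuously in norm among such forms, then $\bar q$ varies continuously.

\subsection{Stable matrices}\label{substab}
Let $G$ be a finite connected simple graph with vertex set $\mathcal V$.
Let $\mathcal S_G$ be the space of real symmetric $\mathcal V\times\mathcal V$ matrices $M$ with $M_{vw}=0$ for all distinct non-adjacent $v,w$.
Let $\mathcal O_G\subset\mathcal S_G$ be the open subset where $M_{vw}<0$ for all edges $vw$.
There is no condition on the diagonal.

A matrix $M\in\mathcal O_G$ is \emph{stable}, or has the \emph{strong Arnold property}, if $X=0$ is the only symmetric matrix such that
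\begin{align}\label{sap}
    MX=0\quad\text{and}\quad X_{vw}=0\ \text{ whenever $v=w$ or $vw$ is an edge.}
\end{align}
By definition, $\mu(G)$ is the largest nullity of a stable matrix of index one in $\mathcal O_G$; see \cite{CV4,HLS}.
The following standard consequence of stability goes back to Colin de Verdi\`ere.

\begin{lem}\label{brouwer}
Let $M\in\mathcal O_G$ be stable and singular.
Then there are a compact set $\mathcal B\subset\mathcal O_G$ and $\eta>0$ with the following property.
If $F$ is a continuous map from $\mathcal B$ to the symmetric matrices with $\|F(N)-N\|\le\eta$ for all $N\in\mathcal B$, then some $F(N)$ has the same index and nullity as $M$.
\end{lem}

\begin{proof}
Let $K=\ker M$, and let $\Sym(K)$ be the space of quadratic forms on $K$.
The restriction map $\mathcal S_G\to\Sym(K)$ is surjective.
Indeed, an element of $\Sym(K)$ which is orthogonal to its image extends by zero on $K^\perp$ to a solution of \eqref{sap}.
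Choose a linear right inverse $L$ of the restriction map, and set
\begin{align*}
    \mathcal B=\{M+L(T)\mid T\in\Sym(K),\ \|T\|\le r\}\quad\text{and}\quad\eta=r^2,
\end{align*}
where $r>0$ is small.
With respect to $K\oplus K^\perp$, we have
\begin{align*}
    F(M+L(T))=\begin{pmatrix}P&J^{t}\\J&U\end{pmatrix}
\end{align*}
with $P=T+O(r^2)$, $J=O(r)$, and $U=M|_{K^\perp}+O(r)$.
The implied constants depend only on $M$ and $L$.
Hence $U$ is invertible with the same index as $M$, and
\begin{align*}
    \Phi(T)=P-J^tU^{-1}J=T+O(r^2).
\end{align*}
For small $r$, the continuous map $T\mapsto T-\Phi(T)$ sends the ball $\|T\|\le r$ into itself.
By Brouwer's theorem, $\Phi(T)=0$ for some $T$.
For this $T$, the matrix $F(M+L(T))$ is congruent to $0\oplus U$.
\end{proof}

\section{Spectral theory of bipartite graphs with hubs}\label{secbip}

Let $A$ and $B$ be disjoint non-empty finite sets, called the \emph{sides}, and let $K_{A,B}$ be the complete bipartite graph on them.
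The negative of its adjacency matrix has rank two and index one.
It is well known that this matrix is not stable once a side has four or more elements; compare with \cite{HLS}.

A \emph{system of hubs} for $K_{A,B}$ is a finite set $Z$ of new vertices together with non-zero weight functions
\begin{align*}
    c_z\colon A\cup B\to[0,\infty),\quad z\in Z.
\end{align*}
The associated graph $G$ is obtained from $K_{A,B}$ by joining each $z\in Z$ to all $v$ with $c_z(v)>0$.
We say that the system is \emph{balanced} if there is a function $\tau\colon A\cup B\to\R$ such that
\begin{align}\label{bal}
    \sum\nolimits_{z}c_z(v)c_z(w)=\tau(v)+\tau(w)
\end{align}
for all distinct $v,w$ on the same side.

Consider symmetric matrices $Y$, indexed by $A\cup B$, which vanish on the diagonal and on $A\times B$ and satisfy
\begin{alignat}{2}
    \sum\nolimits_wY_{vw}&=0&&\quad\text{for all $v$},\label{row}\\
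    \sum\nolimits_wc_z(w)Y_{vw}&=0&&\quad\text{whenever $c_z(v)>0$}.\label{hub}
\end{alignat}
We say that the system is \emph{rigid} if $Y=0$ is the only such matrix.

\begin{prop}\label{crit}
If the system of hubs is balanced and rigid, then $\mathcal O_G$ contains a stable matrix of index one and nullity $|A|+|B|-2$.
\end{prop}

\begin{proof}
Let $\ve>0$ be small.
For $\xi\in\R^{A\cup B\cup Z}$, define linear forms
\begin{align*}
    f(\xi)&=\sum\nolimits_{a\in A}\xi_a+\ve\sum\nolimits_{b\in B}\tau(b)\xi_b,\\
    g(\xi)&=\sum\nolimits_{b\in B}\xi_b+\ve\sum\nolimits_{a\in A}\tau(a)\xi_a,\\
    h_z(\xi)&=\xi_z-\sqrt\ve\sum\nolimits_{v\in A\cup B}c_z(v)\xi_v,\qquad z\in Z.
\end{align*}
Let $M$ be the matrix of the quadratic form
\begin{align}\label{form}
    -2fg+\sum\nolimits_zh_z^2.
\end{align}
The forms $f$, $g$, and the $h_z$ are linearly independent for small $\ve$.
Hence $M$ has index one, and its kernel is their common zero set, which has dimension $|A|+|B|-2$.

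Next we check that $M\in\mathcal O_G$.
The entries between distinct hubs vanish, and $M_{zv}=-\sqrt\ve\,c_z(v)$ for $z\in Z$ and $v\in A\cup B$.
For distinct $v,w$ on the same side, \eqref{bal} gives
\begin{align*}
    M_{vw}=-\ve\big(\tau(v)+\tau(w)\big)+\ve\sum\nolimits_zc_z(v)c_z(w)=0.
\end{align*}
For $a\in A$ and $b\in B$, we have
\begin{align*}
    M_{ab}=-1-\ve^2\tau(a)\tau(b)+\ve\sum\nolimits_zc_z(a)c_z(b),
\end{align*}
which is negative for small $\ve$.

To prove stability, let $X$ satisfy \eqref{sap}, and let $Y$ be its block indexed by $A\cup B$.
Then $Y$ vanishes on the diagonal and on $A\times B$.
Each column of $X$ lies in $\ker M$ and is therefore annihilated by $f$, $g$, and all $h_z$.
Applying $f$ to the columns with index in $A$, and $g$ to those with index in $B$, we obtain \eqref{row}.
If $c_z(v)>0$, then $X_{zv}=0$, and applying $h_z$ to the column with index $v$ gives \eqref{hub}.
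By rigidity, $Y=0$.

A vector in $\ker M$ is determined by its restriction to $A\cup B$.
Hence the columns of $X$ with index in $A\cup B$ vanish.
By symmetry, the other columns vanish on $A\cup B$, and so they vanish as well.
\end{proof}

The description of such matrices by low-dimensional Gram data, as in \eqref{form}, is familiar from \cite{KLV}.
For our purposes, the point is that a single hub in a quadrilateral face serves both diagonals of that face.
The couplings between $A$ and $B$ which it also creates are absorbed by the edges of $K_{A,B}$.
We record the corresponding consequence of \eqref{hub}:
\begin{align}\label{two}
    \text{if a hub has exactly two neighbors $v,w$ on one side, then $Y_{vw}=0$.}
\end{align}

\begin{cor}\label{quad}
Suppose that $K_{A,B}$ is embedded into $S$ so that all faces are bounded by $4$-cycles, and that any two distinct vertices on the same side are opposite corners of some face.
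Place one hub into each face and join it to the four corners.
Then the hubs can be given weights which are balanced and rigid.
\end{cor}

\begin{proof}
Suppose that $v,w$ are opposite corners of exactly $n$ faces.
For the hub $z$ of each of these faces, set $c_z(v)=c_z(w)=\sqrt{2/n}$.
Then \eqref{bal} holds with $\tau=1$, and rigidity follows from \eqref{two}.
\end{proof}

\section{Spectral theory of pseudo-Laplacians}\label{secpse}

Throughout this section, $S$ carries a fixed Riemannian metric, and $G$ is a connected graph embedded into $S$, with vertex set $\mathcal V$.

About an interior point of each edge $e=vw$, choose a small isothermal chart $(x,y)$, scaled so that its range contains the unit square $R_e=[0,1]^2$.
We take these charts pairwise disjoint and away from the vertices and the other edges.
After an isotopy of $G$, the edge $e$ meets its chart in the line $y=1/2$.
Removing the squares cuts $G$ into disjoint stars, one about each vertex.

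Thicken the star about $v$ to a closed disc $D_v$ with smooth boundary $H_v$.
We do this so that the $D_v$ are pairwise disjoint and so that, near $R_e$, the only discs are $D_v=\{x\le0\}$ and $D_w=\{x\ge1\}$.
Let $D=\bigcup_vD_v$.

The circles $H_v$ take the place of the horocycles in \cite{BMP}.
The \emph{constant terms} of $u\in H^1(S)$ are its mean values $[u]_v$ over the $H_v$.
They define a continuous surjection $u\mapsto[u]\in\R^{\mathcal V}$, whose kernel we denote by $\mathcal H_0$.

Any $N\in\mathcal O_G$ can be written as
\begin{align*}
    N(\xi)=\sum\nolimits_{e=vw}\omega_e(\xi_v-\xi_w)^2+\sum\nolimits_v\kappa_v\xi_v^2,
\end{align*}
where $\omega_e=-N_{vw}>0$ and $\kappa_v=\sum_wN_{vw}$.
Fix smooth functions $\rho_v\ge0$ of integral one with support in $D_v$.
For $\ve>0$, choose smooth functions $\vf,\psi_e\colon S\to[0,1]$ which equal one on $D$ and $R_e$, respectively, and vanish outside the $\ve^2$-neighborhoods of these sets.
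Set
\begin{align*}
    \sigma=\ve+\ve^{-1}\vf+\sum\nolimits_e\omega_e\psi_e
    \quad\text{and}\quad
    W=\sum\nolimits_v\kappa_v\rho_v,
\end{align*}
and consider on $H^1(S)$ the form
\begin{align}\label{qn}
    q_N(u)=\int_S\big(\sigma|\nabla u|^2+Wu^2\big).
\end{align}
Its restriction to $\mathcal H_0$ defines the \emph{pseudo-Laplacian} of our problem.
The minimizers $e_\xi$ from \cref{subred} correspond to the truncated Eisenstein series in \cite{BMP}.

\begin{lem}\label{est}
Let $\mathcal B\subset\mathcal O_G$ be compact.
There is a constant $C$ such that, for all sufficiently small $\ve>0$ and all $N\in\mathcal B$,
\begin{enumerate}
\item $q_N$ is coercive on $\mathcal H_0$;
\item the reduced form with respect to the constant terms satisfies
\[|\bar q_N(\xi)-N(\xi)|\le C\ve|\xi|^2\quad\text{for all $\xi\in\R^{\mathcal V}$}.\]
\end{enumerate}
\end{lem}

\begin{proof}
We write $C$ for constants which are independent of $\ve$ and of $N\in\mathcal B$.
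Let $u\in H^1(S)$, $\xi=[u]$, and $\delta=\|\nabla u\|_{L^2(D)}$.
The Poincar\'e and trace inequalities on the fixed discs give
\begin{align}\label{poi}
    \|u-\xi_v\|_{L^2(D_v)}+\|u-\xi_v\|_{L^2(H_v)}\le C\delta.
\end{align}
Consequently,
\begin{align*}
    \int_SWu^2\ge\sum\nolimits_v\kappa_v\xi_v^2-C\delta|\xi|-C\delta^2.
\end{align*}
For $e=vw$, the conformal invariance of the Dirichlet integral, the Cauchy--Schwarz inequality, and \eqref{poi} give
\begin{align*}
    \int_{R_e}|\nabla u|^2
    \ge\Big(\int_0^1\big(u(1,y)-u(0,y)\big)\,dy\Big)^2
    \ge(\xi_v-\xi_w)^2-C\delta|\xi|.
\end{align*}
Adding these estimates, we obtain
\begin{align}\label{low}
    q_N(u)\ge N(\xi)+\ve\int_S|\nabla u|^2+(\ve^{-1}-C)\delta^2-C\delta|\xi|.
\end{align}
For $\xi=0$ and small $\ve$, this gives $q_N(u)\ge\ve\int_S|\nabla u|^2$.
The first assertion follows, since $\mathcal H_0$ is closed and contains no non-zero constant.
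For arbitrary $\xi$, minimizing the last two terms of \eqref{low} over $\delta$ gives
\begin{align*}
    \bar q_N(\xi)\ge N(\xi)-C\ve|\xi|^2.
\end{align*}

For the opposite inequality, let $u=\xi_v$ on $D_v$ and $u=(1-x)\xi_v+x\xi_w$ on $R_e$ for $e=vw$.
This function has Lipschitz constant at most $C|\xi|$, and we extend it to $S$ with the same bound.
Then $[u]=\xi$ and $\int_SWu^2=\sum_v\kappa_v\xi_v^2$.
The gradient of $u$ vanishes almost everywhere on $D$, and its Dirichlet integral over $R_e$ is $(\xi_v-\xi_w)^2$.
The supports of $\vf$ and $\psi_e$ exceed $D$ and $R_e$ by sets of area at most $C\ve^2$.
Hence $\bar q_N(\xi)\le q_N(u)\le N(\xi)+C\ve|\xi|^2$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $\mathcal O_G$ contains a stable matrix of index one and nullity $m\ge1$.
Then there is a smooth potential $V$ on $S$ such that the eigenvalues of $\Delta+V$ satisfy
\begin{align*}
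    \lambda_0<0=\lambda_1=\dots=\lambda_m<\lambda_{m+1}.
\end{align*}
\end{prop}

\begin{proof}
Take $\mathcal B$ and $\eta$ from \cref{brouwer}.
Fix $\ve$ so small that \cref{est} applies and $C\ve\le\eta$.
The map $N\mapsto\bar q_N$ is continuous on $\mathcal B$.
Hence there is $N\in\mathcal B$ such that $\bar q_N$ has index one and nullity $m$.
By \cref{subred}, the same holds for $q_N$.

The function $\theta=\sqrt\sigma$ is smooth and positive, and integration by parts gives
\begin{align*}
    q_N(u)=\int_S\big(|\nabla(\theta u)|^2+V(\theta u)^2\big),
    \quad\text{where}\quad
    V=\frac W{\theta^2}-\frac{\Delta\theta}\theta.
\end{align*}
Multiplication by $\theta$ is an automorphism of $H^1(S)$.
Thus $\Delta+V$ has exactly one negative eigenvalue and a kernel of dimension $m$.
\end{proof}

\section{Two embeddings}\label{secemb}

We now construct a balanced and rigid system of hubs with $|A|+|B|=11$ in each of the two surfaces with $\chi=-4$.

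\subsection{The orientable case}\label{subori}
Let
\begin{align*}
    A=\{a_j\mid j\in\Z/4\}\quad\text{and}\quad B=\{p_j\mid j\in\Z/4\}\cup\{r_1,r_2,r_3\}.
\end{align*}
Attach to $K_{A,B}$ twelve quadrilaterals and one octagon, with boundary cycles
\begin{align*}
    F_{j,k}&=(a_j,r_k,a_{j-1},p_{j-k}),\qquad j\in\Z/4,\ k=1,2,3,\\
    O&=(p_0,a_0,p_1,a_1,p_2,a_2,p_3,a_3).
\end{align*}
This complex is derived from the regular triangulation by $K_{4,4,4}$, known as Dyck's map, by deleting one vertex and twelve further edges; compare with \cite{Wh}.
We check directly that it is a surface.

Each edge is traversed exactly once in each direction.
Indeed, $a_j\to r_k$ occurs in $F_{j,k}$, and $r_k\to a_j$ occurs in $F_{j+1,k}$.
The directed edge $a_j\to p_l$ occurs in a quadrilateral if $l-j\in\{0,-1,-2\}$, and in $O$ if $l-j=1$.
The directed edge $p_l\to a_j$ occurs in a quadrilateral if $l\ne j$, and in $O$ if $l=j$.

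The link of $a_j$ is the cycle
\begin{align*}
    (p_j,\,p_{j+1},\,r_3,\,p_{j-2},\,r_2,\,p_{j-1},\,r_1),
\end{align*}
and the link of each vertex of $B$ is the cycle $(a_0,a_1,a_2,a_3)$, up to direction.
Hence we have a closed oriented surface $S$ with
\begin{align*}
    \chi(S)=11-28+13=-4.
\end{align*}

Define $\tau$ by the following table.
\begin{align*}
\begin{array}{c|cccc|cccc|c}
    v&a_0&a_1&a_2&a_3&p_0&p_1&p_2&p_3&r_k\\\hline
    \tau(v)&3&0&3&0&9/2&3/2&15/2&9/2&0
\end{array}
\end{align*}
We introduce fourteen hubs, where all weights not listed are zero.
\begin{enumerate}
\item Into each $F_{j,k}$, place a hub with weight $1$ at $a_j$, $a_{j-1}$, and $r_k$, and with weight $\tau(p_{j-k})$ at $p_{j-k}$.
\item Draw the chord of $O$ from $p_1$ to $p_2$, which cuts off the corner $a_1$.
At its midpoint, place a hub $z'$ with weight $1$ at $p_1$ and at $p_2$.
\item Into the larger of the two pieces of $O$, place a hub $z$ with the weights
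\begin{align*}
\begin{array}{c|cc|cccc}
    v&a_0&a_2&p_0&p_1&p_2&p_3\\\hline
    c_z(v)&2&3&3&2&4&3
\end{array}
\end{align*}
\end{enumerate}
The resulting graph has $25$ vertices and is embedded into $S$ by construction.

\begin{lem}\label{ori}
This system of hubs is balanced and rigid.
\end{lem}

\begin{proof}
We first verify \eqref{bal} on $A$.
Each pair $\{a_{j-1},a_j\}$ lies in three quadrilaterals and is not contained in the neighborhood of $z$ or $z'$, so the left hand side is $3$.
For $\{a_0,a_2\}$ it is $2\cdot3=6$, and for $\{a_1,a_3\}$ it is $0$.
These are the required values.

On $B$, each pair $\{p_l,r_k\}$ lies in exactly one quadrilateral, which contributes $\tau(p_l)$.
No hub is adjacent to two of the $r_k$.
The pairs $\{p_i,p_j\}$ receive contributions only from $z$ and $z'$:
\begin{align*}
\begin{array}{c|cccccc}
    ij&01&02&03&12&13&23\\\hline
    c_z(p_i)c_z(p_j)&6&12&9&8&6&12\\
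    c_{z'}(p_i)c_{z'}(p_j)&0&0&0&1&0&0\\\hline
    \tau(p_i)+\tau(p_j)&6&12&9&9&6&12
\end{array}
\end{align*}
Hence the system is balanced.

Now let $Y$ be as in the definition of rigidity.
By \eqref{two}, applied to the hubs of the quadrilaterals, $Y$ vanishes at all pairs $\{a_{j-1},a_j\}$ and $\{p_l,r_k\}$.
By \eqref{row}, it then vanishes at $\{a_j,a_{j+2}\}$ as well.
Moreover, any two of the three entries between $r_1,r_2,r_3$ add up to zero, so all three vanish.

It remains to consider the entries $y_{ij}=Y_{p_ip_j}$.
By \eqref{two}, applied to $z'$, we have $y_{12}=0$.
Thus \eqref{row} gives
\begin{align*}
    y_{01}+y_{13}=0,\quad y_{02}+y_{23}=0,\quad y_{01}+y_{02}+y_{03}=0,\quad y_{03}+y_{13}+y_{23}=0.
\end{align*}
Subtracting the first two equations from the sum of the last two, we get $y_{03}=0$, and hence $y_{01}=-y_{02}$.
Finally, \eqref{hub} for the hub $z$ and the vertex $p_0$ reads $2y_{01}+4y_{02}=0$.
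Therefore all $y_{ij}$ vanish.
\end{proof}

\subsection{The non-orientable case}\label{subnon}
Let $B=\Z/5\cup\{\infty\}$, and attach to the complete graph on $B$ the five hexagons
\begin{align*}
    F_t=(\infty,\,t,\,t+1,\,t+3,\,t+2,\,t+4),\qquad t\in\Z/5.
\end{align*}
This is an embedding of $K_6$ by Hamilton cycles, of the kind studied in \cite{ES}.
Each edge lies in exactly two hexagons:
\begin{align}\label{adj}
\begin{array}{c|ccc}
    \text{edge}&\{\infty,t\}&\{t,t+1\}&\{t+1,t+3\}\\\hline
    \text{hexagons}&F_t,\,F_{t+1}&F_t,\,F_{t-2}&F_t,\,F_{t-1}
\end{array}
\end{align}
The link of $\infty$ is the cycle $(0,1,2,3,4)$, the link of $0$ is the cycle $(\infty,1,2,4,3)$, and the other links are translates of the latter.
Hence we have a closed surface $S$ with
\begin{align*}
    \chi(S)=6-15+5=-4.
\end{align*}
The hexagons $F_0=(\infty,0,1,3,2,4)$ and $F_1=(\infty,1,2,4,3,0)$ traverse the edge $\{\infty,0\}$ in opposite directions and the edge $\{2,4\}$ in the same direction.
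Thus $S$ is not orientable.

Place a vertex $a_t$ into $F_t$, join it to the six corners, and erase the edges of $K_6$.
With $A=\{a_t\mid t\in\Z/5\}$, we obtain an embedding of $K_{A,B}$ with fifteen quadrilateral faces, one for each erased edge.
Any two vertices of $B$ are opposite corners of a face.
By \eqref{adj}, any two hexagons share an edge, so the same holds for any two vertices of $A$.
Hence \cref{quad} yields a balanced and rigid system of hubs.
Its graph has $26$ vertices and is embedded into $S$.

\section{Proof of \texorpdfstring{\cref{main,graph}}{Theorems B and C}}\label{secpro}

Let $\chi(S)=-4$.
By the classification of surfaces, $S$ is diffeomorphic to the surface of \cref{subori} or to that of \cref{subnon}.
In either case, $S$ contains the graph $G$ of a balanced and rigid system of hubs with $|A|+|B|=11$.
By \cref{crit}, there is a stable matrix in $\mathcal O_G$ of index one and nullity nine.

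Given any Riemannian metric on $S$, \cref{transfer} provides a smooth potential for which $\lambda_1$ has multiplicity exactly nine.
Since $m(S)\le9$ by \cref{sev}, this proves \cref{main}.

The same matrix shows that $\mu(G)\ge9$.
On the other hand, \cref{transfer} and \cref{sev} show that $\mu(G')\le m(S)\le9$ for every connected graph $G'$ in $S$.
This proves \cref{graph}.
\qed

\begin{rem}
Let $u_0>0$ be the ground state of the operator in \cref{main}.
Conjugation by $u_0$ turns $\Delta+V-\lambda_0$ into the weighted Laplacian $-u_0^{-2}\operatorname{div}(u_0^2\,\nabla\,\cdot\,)$.
Hence every Riemannian surface with $\chi=-4$, and the Klein quartic in particular, carries a smooth positive weight for which the first positive eigenvalue has multiplicity nine.
The bound of \cite{FP} therefore does not extend to weighted Laplacians.
\end{rem}

\end{document}
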